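\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Approximation of SDEs -- a telescoping approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the strong convergence rates that
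Butkovsky, Dareiotis and Gerencs\'er obtained for the Euler--Maruyama scheme
with irregular drift. For additive fractional noise with Hurst parameter
$H\in(0,1)$ and drift in $\C^\alpha$, where $\alpha\in[0,1]$ and
$\alpha>1-1/(2H)$, we recover every rate below $(1/2+\alpha H)\wedge1$, with
Lipschitz dependence on the initial error. The whole error is controlled by one
conditional weak estimate at a fixed time, and this estimate is one telescoping
sum of Gaussian approximations. The tools are Burkholder's inequality and bounds
on derivatives of the heat kernel. The same sum treats multiplicative Brownian
noise. There it gives the rate $1/2$ for H\"older drift and a Lipschitz elliptic
diffusion coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

An ordinary differential equation with a non-Lipschitz vector field may have many
solutions or none, and yet become well-posed once noise is added. For Brownian
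noise and bounded drift this goes back to Zvonkin \cite{Zvo} and Veretennikov
\cite{Ver}. If $B^H$ is a $d$-dimensional fractional Brownian motion with Hurst
parameter $H\in(0,1)$, then
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+dB^H_t,\qquad X_0=x_0,
\end{equation}
is strongly well-posed for $b\in\C^\alpha$ with $\alpha>1-1/(2H)$, see
\cite{NO,CG,Le}. We are interested in how fast the Euler--Maruyama scheme
\begin{equation}\label{eq:em}
dX^n_t=b(X^n_{\kappa_n(t)})\,dt+dB^H_t,\qquad X^n_0=x^n_0,\qquad
\kappa_n(t):=\lfloor nt\rfloor/n,
\end{equation}
approaches the solution. We ask the same question for the equation with
multiplicative Brownian noise and its scheme,
\begin{align}
dX_t&=b(X_t)\,dt+\sigma(X_t)\,dW_t, & X_0&=x_0,\label{eq:sde-m}\\
dX^n_t&=b(X^n_{\kappa_n(t)})\,dt+\sigma(X^n_{\kappa_n(t)})\,dW_t, & X^n_0&=x^n_0.
\label{eq:em-m}
\end{align}

Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} showed that, up to an arbitrarily
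small loss, the strong rate is $(1/2+\alpha H)\wedge1$ for \eqref{eq:em} and $1/2$
for \eqref{eq:em-m}. They split the error into a quadrature term and a
regularization term. To bound these they use the stochastic sewing lemma of L\^e
\cite{Le} and Girsanov's theorem. For \eqref{eq:em} they also need a second
stochastic sewing lemma with sharp dependence on the moment, pathwise sewing and a
truncation. For \eqref{eq:em-m} they need Malliavin calculus for the scheme.

Later work has streamlined this method. Gerencs\'er \cite{Ger} introduced a shifted
sewing lemma that avoids Girsanov's theorem. Together with a John--Nirenberg
inequality (see \cite{LeJN}) it was applied to schemes with L\'evy noise in
\cite{BDGL}, and the lecture notes \cite{But} give an exposition. The work closest
to ours is that of Song, Ling and Wang \cite{SLW}, who treat \eqref{eq:em} for
$H>1$. They prove conditional a priori bounds for both the solution and the scheme,
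divide the error into three integrals, and estimate these one by one with shifted
sewing. See \cite{Mor} for a related argument with Lipschitz drift. For
\eqref{eq:em-m}, bounded measurable drifts are covered in \cite{DGL}. The exact rate
$1/2$ for H\"older drift and $\sigma\in\C^3$ is obtained in \cite{MT} by combining
sewing, density estimates for the scheme, and the transformations of Girsanov and
Zvonkin.

The purpose of this article is to give a simpler proof of both main theorems of
\cite{BDG}. We do not split the error. Instead we estimate the single quantity
\[
\E\big[\,b(X_r)-b(X^n_{\kappa_n(r)})\,\big|\,\F_s\big]
\]
for fixed $s<r$, by replacing the two conditional laws with Gaussian ones along a
geometric sequence of times. The sequence is chosen to pass through
$\kappa_n(r)-1/n$. Seen from that time, $X^n_{\kappa_n(r)}$ is exactly Gaussian, so
we need no density estimate and no conditional a priori bound for the scheme. A
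martingale lemma with a proof of a few lines then turns this weak estimate into the
strong one. There is no change of measure, no PDE, no exponential moment and no
space of distributions, and the two theorems share one argument.

Several ingredients are borrowed. Lemma~\ref{lem:mart} is the special case of L\^e's
lemma that is used for quadrature bounds in \cite{BDG}, and it is a relative of
mixingale inequalities \cite{McL}. We prove it directly. Freezing the drift part at
its conditional expectation, and pairing an almost sure bound such as
\eqref{eq:fluct} with a four-point inequality such as \eqref{eq:four}, are ideas of
\cite{Ger}, also used in \cite{BDGL,SLW}. Gaussian approximation of a law by
freezing the coefficients shortly before the final time is the method of
\cite{FP,DR}, and replacing one step at a time is Lindeberg's. The concluding
absorption on short intervals is the one in \cite{BDG}. Our contribution is the
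arrangement of these ideas into the single estimate of
Proposition~\ref{prop:weak}.

Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} explains the
plan and proves two elementary lemmas. The fractional case is settled in
Section~\ref{sec:add} and the multiplicative case in Section~\ref{sec:mult}.

\section{Main results}\label{sec:main}

Let $W$ be a two-sided $d$-dimensional Brownian motion and let $(\F_t)_{t\in\R}$ be
the completed filtration generated by its increments. We write
$\E^s=\E[\,\cdot\,|\F_s]$ and $\|\cdot\|_p=\|\cdot\|_{L_p(\Omega)}$. As in
\cite{BDG}, the fractional Brownian motion is given by the Mandelbrot--van Ness
formula
\begin{equation}\label{eq:mvn}
B^H_t=\int_{-\infty}^0\big((t-w)^{H-1/2}-(-w)^{H-1/2}\big)\,dW_w
+\int_0^t(t-w)^{H-1/2}\,dW_w,\qquad t\ge0.
\end{equation}

For $\alpha\in(0,1]$ and a function $f$ with values in a normed space, set
\[
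\|f\|_{\C^\alpha}=\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
Thus $\C^1$ consists of the bounded Lipschitz functions. By $\C^0$ we mean the
bounded Borel functions, continuous or not, with the supremum norm. For every
$\alpha\in[0,1]$ we then have $|f(x)-f(y)|\le2\|f\|_{\C^\alpha}|x-y|^\alpha$ for
$x\neq y$. For a process on an interval $I$ we use the same norm with values in
$L_p(\Omega)$, and denote it by $\|\cdot\|_{\C^\alpha(I,L_p)}$.

\medskip\noindent
\textbf{Convention on constants.} The letter $N$ stands for a finite constant that
may differ between occurrences. In Sections~\ref{sec:add} and~\ref{sec:mult} it
depends only on the parameters listed in the theorem being proved.

\subsection{Additive fractional noise}

Let $H\in(0,1)$ and $\alpha\in[0,1]$ satisfy
\begin{equation}\label{eq:cond}
\alpha>1-1/(2H),
\end{equation}
and let $b\in\C^\alpha$ and $x_0,x^n_0\in\R^d$. Let $X$ be the strong solution of
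\eqref{eq:sde}, which exists by \cite[Theorem~1.9]{CG}, and let $X^n$ be given by
\eqref{eq:em}. Condition \eqref{eq:cond} says that $H<1/2+\alpha H$. We may
therefore choose a rate $\gamma$ with
\begin{equation}\label{eq:gamma}
H\le\gamma\le1,\qquad \eps:=1/2+\alpha H-\gamma>0.
\end{equation}
Note that $\gamma\ge H$ implies
\begin{equation}\label{eq:eps}
\eps\le1/2+H(\alpha-1)\le1/2.
\end{equation}

\begin{theorem}\label{thm:add}
Assume \eqref{eq:cond}, let $b\in\C^\alpha$ and $p\ge2$, and let $\gamma,\eps$ be as
in \eqref{eq:gamma}. Then for all $n\in\N$
\begin{equation}\label{eq:main}
\|X-X^n\|_{\C^{1/2+\eps}([0,1],L_p)}\le N|x_0-x_0^n|+Nn^{-\gamma},
\end{equation}
where $N=N(p,d,\alpha,H,\gamma,\|b\|_{\C^\alpha})$.
\end{theorem}

\begin{remark}
Put $\gamma_*=(1/2+\alpha H)\wedge1$. Theorem~2.1 of \cite{BDG} states that for
$\eps',\delta>0$ there is $\tau=\tau(\alpha,H,\eps')>1/2$ with
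\[
\|X-X^n\|_{\C^\tau([0,1],L_p)}\le Nn^\delta|x_0-x^n_0|+Nn^{-\gamma_*+\eps'+\delta}.
\]
This follows from \eqref{eq:main}, even with $\delta=0$, on taking
$\gamma=H\vee(\gamma_*-\eps')$ and $\tau=1/2+\eps$. If $\alpha H>1/2$, then
$\gamma=1$ is allowed as well. For $H>1$, a bound of the form \eqref{eq:main} with
$\gamma=1$ is the main result of \cite{SLW}.
\end{remark}

\subsection{Multiplicative Brownian noise}

Suppose that $\sigma\colon\R^d\to\R^{d\times d}$ satisfies, for some $\lambda>0$,
\begin{equation}\label{eq:ell}
\sigma\in\C^1,\qquad a:=\sigma\sigma^T\succeq\lambda\,\Id.
\end{equation}
For bounded Borel $b$, equation \eqref{eq:sde-m} then has a unique strong solution
$X$ by \cite{Ver}. Let $X^n$ be given by \eqref{eq:em-m}.

\begin{theorem}\label{thm:mult}
Let $\alpha\in(0,1]$, $b\in\C^\alpha$ and $p\ge2$, and assume \eqref{eq:ell}. Then
for all $n\in\N$
\[
\|X-X^n\|_{\C^{1/2}([0,1],L_p)}\le N|x_0-x_0^n|+Nn^{-1/2},
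\]
where $N=N(p,d,\alpha,\lambda,\|b\|_{\C^\alpha},\|\sigma\|_{\C^1})$.
\end{theorem}

This contains \cite[Theorem~2.7]{BDG}, where $\sigma\in\C^2$, and where both the rate
and the H\"older exponent in time are strictly below $1/2$.

\begin{remark}
Both theorems hold for all $p$. Hence Kolmogorov's continuity theorem and the
Borel--Cantelli lemma give bounds with the supremum over time inside the
expectation, as well as almost sure rates, in the same way as in
\cite[Section~2]{BDG}. The proofs apply to any adapted solution $X$ and do not use
its uniqueness.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Outline of the proof}

From now on we write $h=1/n$, $r'=\kappa_n(r)$ and $Z=X-X^n$. For a closed interval
$I\subset[0,1]$ put
\begin{equation}\label{eq:E}
\cE_I=\|Z\|_{\C^{1/2}(I,L_p)}+h^\gamma .
\end{equation}
In the additive case $Z$ is a primitive of $Y_r=b(X_r)-b(X^n_{r'})$. The proof has
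three steps.

\emph{Step 1 (weak error).} We show that
$\|\E^sY_r\|_p\le N(r-s)^{\eps-1/2}\cE_I$ for $s<r$ in $I$. At each time $u<r$ we
forecast $X_r$ by a Gaussian law, and similarly $X^n_{r'}$. If there were no drift,
the integral of a test function against the forecast would be a martingale in $u$.
The drift creates a defect. We move $u$ from $s$ towards $r$, halving $\ell=r-u$ at
each step, and compare the defects of the solution and of the scheme. The step at
distance $\ell$ costs $N\ell^{1/2+H(\alpha-1)}\cE_I$. These costs are summable
precisely under \eqref{eq:cond}.

\emph{Step 2 (from weak to strong).} By Lemma~\ref{lem:mart}, the bound of Step 1
may be integrated in $r$ as if the conditional expectation were absent. This gives
$\|Z_t-Z_s\|_p\le N(t-s)^{1/2+\eps}\cE_I$.

\emph{Step 3 (absorption).} On a short interval, the norm of $Z$ on the right-hand
side is absorbed by the left-hand side.

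\subsection{A martingale lemma}

We use Burkholder's inequality \cite{Bur} in the following form, which follows from
the usual one by Minkowski's inequality. For $p\ge2$ there is $C=C(p,d)$ such that
$\R^d$-valued martingale differences $D_i$ satisfy
$\|\sum_iD_i\|_p\le C(\sum_i\|D_i\|_p^2)^{1/2}$.

\begin{lemma}\label{lem:mart}
Let $p\ge2$ and $\eps\in(0,1/2]$. Let $Y$ be a bounded progressively measurable
$\R^d$-valued process on an interval $I\subset[0,1]$, and suppose that
$\|\E^sY_r\|_p\le\Gamma(r-s)^{\eps-1/2}$ for all $s<r$ in $I$. Then, with
$N=N(p,d,\eps)$,
\[
\Big\|\int_s^tY_r\,dr\Big\|_p\le N\Gamma(t-s)^{1/2+\eps}
\qquad\text{for all $s<t$ in $I$.}
\]
\end{lemma}

\begin{proof}
Let $Q$ be the supremum of $(t-s)^{-1/2-\eps}\|\int_s^tY_r\,dr\|_p$ over $s<t$ in
$I$. It is finite because $Y$ is bounded. Cut $[s,t]$ into $m$ equal intervals
$[t_i,t_{i+1}]$ and let $A_i$ be the integral of $Y$ over $[t_i,t_{i+1}]$. The
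variables $A_i-\E^{t_i}A_i$ are martingale differences, so
\[
\Big\|\int_s^tY_r\,dr\Big\|_p
\le\Big\|\sum_i(A_i-\E^{t_i}A_i)\Big\|_p+\sum_i\|\E^{t_i}A_i\|_p
\le\big(2C\sqrt m\,Q+2m\Gamma\big)\Big(\frac{t-s}m\Big)^{1/2+\eps}.
\]
Hence $Q\le2Cm^{-\eps}Q+2\sqrt m\,\Gamma$. Choose $m$ so that
$2Cm^{-\eps}\le1/2$.
\end{proof}

\subsection{Gaussian estimates}

We identify a Gaussian law on $\R^d$ with the pair $\theta=(x,\Sigma)$ formed by its
mean and covariance. For a bounded Borel function $f\colon\R^d\to\R^d$, let
\[
F(\theta)=\E f(x+\Sigma^{1/2}\eta),\qquad\eta\sim\mathcal N(0,\Id).
\]
Fix $\mu>0$. For $\ell\in(0,1]$ we define a norm on pairs and a convex set of pairs
by
\[
|(x,\Sigma)|_\ell=|x|+\ell^{-H}|\Sigma|,\qquad
\Theta_\ell=\{(x,\Sigma):\Sigma\succeq\mu\,\ell^{2H}\Id\}.
\]
For a random pair we write $\|\theta\|_{p,\ell}=\|\,|\theta|_\ell\,\|_p$.

\begin{lemma}\label{lem:gauss}
Let $\alpha\in[0,1]$ and $\|f\|_{\C^\alpha}\le1$. Suppose that $\theta$,
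$\theta-\rho$, $\theta'$, $\theta'-\rho'$ belong to $\Theta_\ell$, and put
$\Delta=F(\theta)-F(\theta-\rho)$ and $\Delta'=F(\theta')-F(\theta'-\rho')$. Then,
with $N=N(d,\alpha,\mu)$,
\begin{align}
|\Delta|&\le N\ell^{H(\alpha-1)}|\rho|_\ell,\label{eq:two}\\
|\Delta-\Delta'|&\le N\ell^{H(\alpha-1)}|\rho-\rho'|_\ell
+N\ell^{H(\alpha-2)}|\rho|_\ell\big(|\theta-\theta'|_\ell+|\rho-\rho'|_\ell\big).
\label{eq:four}
\end{align}
\end{lemma}

\begin{proof}
Let $p_t$ be the density of $\mathcal N(0,t\,\Id)$ and $\cP_tf=p_t*f$. For
$1\le k\le4$,
\[
|\nabla^k\cP_tf(x)|=\Big|\int\nabla^kp_t(y)\big(f(x-y)-f(x)\big)\,dy\Big|
\le Nt^{(\alpha-k)/2}.
\]
On $\Theta_\ell$, the function $F(\cdot,\Sigma)$ is the convolution of
$\cP_{\mu\ell^{2H}}f$ with a probability measure. Therefore
$|\nabla^k_xF|\le N\ell^{H(\alpha-k)}$ there. By the heat equation, the derivative
of $F$ with respect to $\Sigma$ in the direction of a symmetric matrix $A$ is
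$\frac12\sum_{i,j}A_{ij}\partial_{x_i}\partial_{x_j}F$. So in the operator norms
induced by $|\cdot|_\ell$, the full derivatives of $F$ satisfy
$|DF|\le N\ell^{H(\alpha-1)}$ and $|D^2F|\le N\ell^{H(\alpha-2)}$ on $\Theta_\ell$.
Since $\Theta_\ell$ is convex, the claims follow from
$\Delta=\int_0^1DF(\theta-t\rho)\rho\,dt$ and
\[
\Delta-\Delta'=\int_0^1\Big(DF(\theta'-t\rho')(\rho-\rho')
+\big[DF(\theta-t\rho)-DF(\theta'-t\rho')\big]\rho\Big)\,dt.\qedhere
\]
\end{proof}

Besides the standard bound $\|B^H_t-B^H_s\|_p\le N|t-s|^H$, we need two
consequences of \eqref{eq:mvn}. Put $c(t)=t^{2H}/(2H)$. First, for
$0\le u\le v\le t$,
\begin{equation}\label{eq:innov}
(\E^v-\E^u)B^H_t=\int_u^v(t-w)^{H-1/2}\,dW_w
\sim\mathcal N\big(0,(c(t-u)-c(t-v))\Id\big),
\end{equation}
and this vector is independent of $\F_u$. Second, for $0\le v<s\le t$, the vector
$\E^v(B^H_t-B^H_s)$ is the Wiener integral over $(-\infty,v]$ of
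$(t-w)^{H-1/2}-(s-w)^{H-1/2}$. This function is bounded in absolute value by
$(t-s)(s-w)^{H-3/2}$. Since $H<1$, we get
\begin{equation}\label{eq:past}
\|\E^v(B^H_t-B^H_s)\|_p\le N(t-s)(s-v)^{H-1},\qquad N=N(p,d,H).
\end{equation}

\section{Additive fractional noise}\label{sec:add}

Throughout this section we work under the assumptions of Theorem~\ref{thm:add} and
take $\mu=1/32$. Let $\psi=X-B^H$ and $\psi^n=X^n-B^H$ be the drift parts. Their
paths are Lipschitz with constant $\sup|b|$, and $Z=\psi-\psi^n$. In particular
$\cE_I<\infty$.

\subsection{Gaussian forecasts}

Fix $r\in(0,1]$. The forecasts of $X_r$ and $X^n_{r'}$ made at time $u$ are the
$\F_u$-measurable pairs
\[
\theta_u=\big(\E^uX_r,\;c(r-u)\Id\big),\qquad
\theta'_u=\big(\E^uX^n_{r'},\;c(r'-u)\Id\big),
\]
defined for $0\le u\le r$ and $0\le u\le r'$, respectively. Their defects between
times $u\le v$ are
\[
\rho_{u,v}=\big((\E^v-\E^u)\psi_r,\;0\big),\qquad
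\rho'_{u,v}=\big((\E^v-\E^u)\psi^n_{r'},\;0\big).
\]
The next lemma lists everything we need to know about the two equations.

\begin{lemma}\label{lem:fore}
Let $u\le v<r$ be points of a closed interval $I\subset[0,1]$. Put $\ell=r-u$,
$\rho=\rho_{u,v}$, $\rho'=\rho'_{u,v}$, and suppose that $r-v\ge\ell/2$. Let $f$ be
a bounded Borel function.
\begin{enumerate}[(i)]
\item The pairs $\theta_v$ and $\theta_v-\rho$ lie in $\Theta_\ell$, and almost
surely
\[
\E^uF(\theta_v-\rho)=F(\theta_u),\qquad
\big(\E^u|\rho|_\ell^2\big)^{1/2}\le N\ell^{1/2+\gamma}.
\]
\item If in addition $v\le r'-h$, then $\theta'_v$ and $\theta'_v-\rho'$ lie in
$\Theta_\ell$, and
\[
\E^uF(\theta'_v-\rho')=F(\theta'_u),\qquad
\|\theta_v-\theta'_v\|_{p,\ell}\le N\ell^{H-\gamma}\cE_I,\qquad
\|\rho-\rho'\|_{p,\ell}\le N\ell^{1/2}\cE_I.
\]
\item We have $\|X^n_r-X^n_{r'}\|_p\le Nh^H$. If $r'\ge h$, then
$F(\theta'_{r'-h})=\E^{r'-h}f(X^n_{r'})$. If $f$ is continuous, then
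$F(\theta_w)\to f(X_r)$ in $L_p(\Omega)$ as $w\uparrow r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The covariance $c(r-v)\Id$ is at least $\mu\ell^{2H}\Id$. We have
\[
\theta_v-\rho=\big(\E^uX_r+(\E^v-\E^u)B^H_r,\;c(r-v)\Id\big).
\]
The identity now follows from \eqref{eq:innov}, because the covariances of
independent Gaussian vectors add up.

For $w\in[u,r]$, compare $b(X_w)$ with the $\F_u$-measurable vector
$b(\psi_u+\E^uB^H_w)$. The two arguments differ by
$(\psi_w-\psi_u)+(B^H_w-\E^uB^H_w)$. The first term is bounded by
$N\ell\le N\ell^H$. By \eqref{eq:innov}, the second is independent of $\F_u$ and has
$L_p$-norm at most $N\ell^H$. Since $\E^v-\E^u$ annihilates $\F_u$-measurable
vectors, the H\"older bound on $b$ and Jensen's inequality give
$(\E^u|(\E^v-\E^u)b(X_w)|^p)^{1/p}\le N\ell^{\alpha H}$. Integrating in $w$, we
obtain
\begin{equation}\label{eq:fluct}
\big(\E^u|(\E^v-\E^u)(\psi_r-\psi_t)|^p\big)^{1/p}
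\le N(r-t)\ell^{\alpha H}\le N(r-t)\ell^{\gamma-1/2},\qquad t\in[u,r].
\end{equation}
The case $t=u$ is the bound on $\rho$.

(ii) Now $r-r'\le h\le r'-v$. Hence $h\le\ell$ and $\ell/4\le r'-v\le\ell$. The
first two claims follow as in (i). Next, write
\[
X_r-X^n_{r'}=Z_{r'}+(\psi_r-\psi_{r'})+(B^H_r-B^H_{r'}).
\]
By \eqref{eq:past} and the bound $|c(r-v)-c(r'-v)|\le Nh\ell^{2H-1}$,
\[
\|\theta_v-\theta'_v\|_{p,\ell}\le\|Z_{r'}\|_p+Nh+Nh\ell^{H-1}
\le N\ell^{H-\gamma}\cE_I .
\]
Here we used $1\le\ell^{H-\gamma}$ and
$h\le h\ell^{H-1}\le h^\gamma\ell^{H-\gamma}$, which hold since $H\le\gamma\le1$.
Finally, the first component of $\rho-\rho'$ equals
\[
(\E^v-\E^u)(Z_{r'}-Z_u)+(\E^v-\E^u)(\psi_r-\psi_{r'}).
\]
By \eqref{eq:fluct} with $t=r'$, its $L_p$-norm is at most
$2\ell^{1/2}\cE_I+Nh\ell^{\gamma-1/2}$. It remains to note that
$h\ell^{\gamma-1/2}\le h^\gamma\ell^{1/2}$.

(iii) The first claim is clear. The vector $\psi^n_{r'}$ is
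$\F_{r'-h}$-measurable, so by \eqref{eq:innov} the conditional law of $X^n_{r'}$
given $\F_{r'-h}$ is exactly $\theta'_{r'-h}$. Lastly,
$\|X_r-\E^wX_r\|_p\le2\|X_r-X_w\|_p\to0$, so $\theta_w\to(X_r,0)$ in probability.
For continuous $f$ the function $F$ is bounded and continuous, including at
$\Sigma=0$, and the last claim follows.
\end{proof}

\subsection{The conditional weak error}

\begin{proposition}\label{prop:weak}
For every $f\in\C^\alpha$, every closed interval $I\subset[0,1]$ and all $s<r$ in
$I$,
\begin{equation}\label{eq:weak}
\big\|\E^s\big[f(X_r)-f(X^n_{r'})\big]\big\|_p
\le N\|f\|_{\C^\alpha}(r-s)^{\eps-1/2}\,\cE_I .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\|f\|_{\C^\alpha}\le1$. We may also assume that $f$ is
continuous. Indeed, if $\alpha=0$, then by Lusin's theorem $f$ is the limit of
continuous functions bounded by $1$, almost everywhere with respect to the sum of
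the laws of $X_r$ and $X^n_{r'}$, and \eqref{eq:weak} passes to this limit.

\emph{Case $s>r'-h$.} Then $r-s<2h$. We have
$|f(x)-f(y)|\le2h^{\alpha H}(1+h^{-H}|x-y|)$, and
$\|X_r-X^n_{r'}\|_p\le\|Z_r\|_p+Nh^H$ by Lemma~\ref{lem:fore}(iii). As
$\gamma\ge H$, the left-hand side of \eqref{eq:weak} is at most
\[
Nh^{\alpha H}\big(1+h^{-H}\|Z_r\|_p\big)\le Nh^{\alpha H-\gamma}\cE_I
=Nh^{\eps-1/2}\cE_I\le N(r-s)^{\eps-1/2}\cE_I .
\]

\emph{Case $s\le r'-h$.} Let $u_0=s$, and let $u_1<u_2<\dots$ be those of the points
$r-2^j(r-r'+h)$, $j\in\mathbb Z$, that lie in $(s,r)$. Put $\ell_k=r-u_k$. Then
$\ell_{k+1}\ge\ell_k/2$ and $\ell_k\le2^{1-k}$ for all $k$. Moreover $u_K=r'-h$ for
some $K\ge0$, and $\ell_k\le2h$ for $k\ge K$. With $(u,v)=(u_k,u_{k+1})$ define
\[
\Delta_k=F(\theta_v)-F(\theta_v-\rho_{u,v})\quad(k\ge0),\qquad
\Delta'_k=F(\theta'_v)-F(\theta'_v-\rho'_{u,v})\quad(0\le k<K).
\]
By the identities in Lemma~\ref{lem:fore}(i) and (ii), we have
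$\E^s\Delta_k=\E^sF(\theta_{u_{k+1}})-\E^sF(\theta_{u_k})$, and likewise for
$\Delta'_k$. Summing over $k$ and using Lemma~\ref{lem:fore}(iii) for the end terms,
we get in $L_p(\Omega)$
\begin{equation}\label{eq:tele}
\E^s\big[f(X_r)-f(X^n_{r'})\big]
=F(\theta_s)-F(\theta'_s)+\sum_{k<K}\E^s(\Delta_k-\Delta'_k)
+\sum_{k\ge K}\E^s\Delta_k .
\end{equation}

By \eqref{eq:two} and Lemma~\ref{lem:fore}(ii) with $u=v=s$,
\begin{equation}\label{eq:top}
\|F(\theta_s)-F(\theta'_s)\|_p\le N\ell_0^{H(\alpha-1)}\ell_0^{H-\gamma}\cE_I
=N(r-s)^{\eps-1/2}\cE_I .
\end{equation}

Let $k<K$ and $\ell=\ell_k$. The conditional Cauchy--Schwarz inequality,
Lemma~\ref{lem:fore}(i) and $p\ge2$ show that
$\|\E^{u_k}(|\rho_{u_k,u_{k+1}}|_\ell\,U)\|_p\le N\ell^{1/2+\gamma}\|U\|_p$ for
every random variable $U\ge0$. We use this for the product in \eqref{eq:four}.
Together with Lemma~\ref{lem:fore}(ii) and $\ell^{1/2}\le\ell^{H-\gamma}$, it gives
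\[
\|\E^{u_k}(\Delta_k-\Delta'_k)\|_p
\le N\ell^{H(\alpha-1)}\ell^{1/2}\cE_I
+N\ell^{H(\alpha-2)}\ell^{1/2+\gamma}\ell^{H-\gamma}\cE_I
\le N\ell^{1/2+H(\alpha-1)}\cE_I .
\]

Let $k\ge K$ and $\ell=\ell_k$. Then $\ell^\gamma\le(2h)^\gamma\le2\cE_I$. By
\eqref{eq:two} and Lemma~\ref{lem:fore}(i),
\[
\|\E^{u_k}\Delta_k\|_p\le N\ell^{H(\alpha-1)}\ell^{1/2+\gamma}
\le N\ell^{1/2+H(\alpha-1)}\cE_I .
\]

In view of \eqref{eq:eps}, the two sums in \eqref{eq:tele} have total $L_p$-norm at
most
\[
N\cE_I\sum_{k\ge0}\ell_k^\eps\le N\cE_I\le N(r-s)^{\eps-1/2}\cE_I .
\]
Combined with \eqref{eq:top}, this proves \eqref{eq:weak}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:add}}\label{sec:proof-add}

\begin{proof}
Let $I=[S,T]\subset[0,1]$. Proposition~\ref{prop:weak} with $f=b$ and
Lemma~\ref{lem:mart} yield
\begin{equation}\label{eq:strong}
\Big\|\int_s^t\big(b(X_r)-b(X^n_{r'})\big)\,dr\Big\|_p
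\le N(t-s)^{1/2+\eps}\cE_I,\qquad S\le s<t\le T.
\end{equation}
The integral equals $Z_t-Z_s$. By the definition \eqref{eq:E} of $\cE_I$, it follows
that
\begin{equation}\label{eq:absorb}
\cE_I\le N_1\big(\|Z_S\|_p+h^\gamma\big)+N_1(T-S)^\eps\cE_I
\end{equation}
with a constant $N_1\ge1$ that is independent of $I$ and $n$. Fix $m\in\N$ with
$N_1m^{-\eps}\le1/2$ and put $I_j=[(j-1)/m,j/m]$ for $j=1,\dots,m$. Since
$\cE_{I_j}$ is finite, \eqref{eq:absorb} gives
\[
\|Z_{j/m}\|_p+h^\gamma\le\cE_{I_j}\le2N_1\big(\|Z_{(j-1)/m}\|_p+h^\gamma\big).
\]
By induction $\cE_{I_j}\le(2N_1)^j(|Z_0|+h^\gamma)$, and so
\begin{equation}\label{eq:global}
\cE_{[0,1]}\le\sum_{j=1}^m\cE_{I_j}\le N\big(|x_0-x^n_0|+n^{-\gamma}\big).
\end{equation}
Inserting this into \eqref{eq:strong} with $I=[0,1]$ gives \eqref{eq:main}.
\end{proof}

\section{Multiplicative Brownian noise}\label{sec:mult}

We now work under the assumptions of Theorem~\ref{thm:mult}, so $X$ and $X^n$ solve
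\eqref{eq:sde-m} and \eqref{eq:em-m}. Take
\[
H=\gamma=1/2,\qquad\eps=\alpha/2,\qquad\mu=\lambda/4,
\]
which is consistent with \eqref{eq:gamma}. The coefficients are bounded, so by the
Burkholder--Davis--Gundy inequality $X$ and $X^n$ are $1/2$-H\"older continuous in
$L_p(\Omega)$, with constant $N$. In particular $\cE_I<\infty$. We write
$\psi_t=x_0+\int_0^tb(X_w)\,dw$, and note that $a=\sigma\sigma^T$ is bounded and
Lipschitz.

\subsection{Gaussian forecasts}

The forecasts now freeze the diffusion coefficient at the current position. For
fixed $r\in(0,1]$ set
\begin{align*}
\theta_u&=\big(\E^uX_r,\;(r-u)a(X_u)\big),\\
\rho_{u,v}&=\big((\E^v-\E^u)X_r-\sigma(X_u)(W_v-W_u),\;
(r-v)(a(X_v)-a(X_u))\big).
\end{align*}
Define $\theta'_u$ and $\rho'_{u,v}$ by the same formulas, with $X^n$ and $r'$ in
place of $X$ and $r$.

\begin{lemma}\label{lem:fore-m}
With these definitions, all assertions of Lemma~\ref{lem:fore} hold.
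\end{lemma}

\begin{proof}
(i) We have
$\theta_v-\rho=(\E^uX_r+\sigma(X_u)(W_v-W_u),\,(r-v)a(X_u))$. This gives the
identity, and \eqref{eq:ell} gives the membership in $\Theta_\ell$. The first
component of $\rho$ is
\[
(\E^v-\E^u)(\psi_r-\psi_u)+\int_u^v\big(\sigma(X_w)-\sigma(X_u)\big)\,dW_w .
\]
We have $|\psi_r-\psi_u|\le N\ell$, and $\E^u|X_w-X_u|^2\le N\ell$ for
$w\in[u,v]$. By the conditional It\^o isometry, the first component has conditional
second moment at most $N\ell^2$. The same is true of $\ell^{-1/2}$ times the second
component. Hence $\E^u|\rho|_\ell^2\le N\ell^2$.

(ii) Again $h\le\ell$ and $\ell/4\le r'-v\le\ell$, and the first two claims follow
as in (i). Since $v\le r'$, we have $\E^v(X_r-X_{r'})=\E^v(\psi_r-\psi_{r'})$, which
is bounded by $Nh$. Thus
\[
\theta_v-\theta'_v=\Big(\E^vZ_{r'}+\E^v(\psi_r-\psi_{r'}),\;
(r-r')a(X_v)+(r'-v)\big(a(X_v)-a(X^n_v)\big)\Big),
\]
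and $\|\theta_v-\theta'_v\|_{p,\ell}\le\cE_I+Nh+N\ell^{-1/2}(h+\ell\cE_I)\le N\cE_I$.
The two components of $\rho-\rho'$ are
\begin{gather*}
(\E^v-\E^u)\big(Z_{r'}-Z_u+\psi_r-\psi_{r'}\big)
-\big(\sigma(X_u)-\sigma(X^n_u)\big)(W_v-W_u),\\
(r-r')\big(a(X_v)-a(X_u)\big)
+(r'-v)\big(a(X_v)-a(X^n_v)-a(X_u)+a(X^n_u)\big).
\end{gather*}
As $W_v-W_u$ is independent of $\F_u$, the first has $L_p$-norm at most
$N\ell^{1/2}\cE_I+Nh$. The second has $L_p$-norm at most
$Nh\ell^{1/2}+N\ell\cE_I$. Since $h\le\ell^{1/2}h^{1/2}\le\ell^{1/2}\cE_I$, we
conclude that $\|\rho-\rho'\|_{p,\ell}\le N\ell^{1/2}\cE_I$.

(iii) The first claim was noted above. By \eqref{eq:em-m}, given $\F_{r'-h}$ the
vector $X^n_{r'}$ is Gaussian with covariance $h\,a(X^n_{r'-h})$, so its conditional
law is $\theta'_{r'-h}$. The last claim is proved as in Lemma~\ref{lem:fore}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}

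\begin{proof}
The proof of Proposition~\ref{prop:weak} uses the equations only through
Lemma~\ref{lem:fore}. By Lemma~\ref{lem:fore-m} the proposition therefore holds in
the present setting, and so does its consequence \eqref{eq:strong}. Let
$I=[S,T]$ and $S\le s<t\le T$. The increment $Z_t-Z_s$ is now the sum of the
integral in \eqref{eq:strong} and a stochastic integral. For the latter, the
Burkholder--Davis--Gundy inequality gives
\begin{align*}
\Big\|\int_s^t\big(\sigma(X_r)-\sigma(X^n_{r'})\big)\,dW_r\Big\|_p
&\le N(t-s)^{1/2}\Big(\sup_{r\in I}\|Z_r\|_p+h^{1/2}\Big)\\
&\le N(t-s)^{1/2}\big(\|Z_S\|_p+h^{1/2}+(T-S)^{1/2}\cE_I\big).
\end{align*}
Adding the two bounds and using $\eps\le1/2$, we arrive at \eqref{eq:absorb} again.
As in Section~\ref{sec:proof-add}, this implies \eqref{eq:global}, which for
$\gamma=1/2$ is the assertion of the theorem.
\end{proof}

\end{document}
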